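\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Pe}{P_{\mathrm{e}}}

\begin{document}

\title{Optimal Non-Adaptive Learning of Hidden Matchings,\\ Hamiltonian Cycles, and Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the hidden graph problem, an unknown graph on $n$ vertices must be identified from tests, each of which reports whether a chosen vertex set contains an edge. For matchings and Hamiltonian cycles, it has been known for over twenty years that randomized non-adaptive algorithms need $\Theta(n\log n)$ tests, but the optimal constant has remained open. We determine it. A perfect matching can be learned with $(\frac12+o(1))n\log_2 n$ non-adaptive tests, and a Hamiltonian cycle with $(1+o(1))n\log_2 n$; both figures equal the counting bound. For arbitrary matchings the counting bound is unattainable in one round, and the sharp threshold is $\frac{1}{2\ln 2}n\log_2 n$. These are special cases of a threshold for graphs of maximum degree $d$ in which at most $n^{\beta}$ vertices have degree below $d$, which has phase transitions at $\beta=\frac{\ln 2}{2}$ and $\beta=\frac12$. Our decoder runs in polynomial time and is built on one-sided approximate recovery, and our converse holds for all test designs.
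\end{abstract}

\section{Introduction}

In the hidden graph problem, an unknown graph $G$ on the vertex set $[n]=\{1,\dots,n\}$ is to be identified from \emph{edge-detecting tests}. Each test names a set of vertices, and is positive exactly when that set contains both endpoints of some edge. Checking every pair separately takes $\binom n2$ tests, and the aim is to use far fewer when $G$ is sparse. A central motivation comes from genome sequencing, where a multiplex PCR experiment reveals whether a pool of primers contains two adjacent ones. Depending on how the experiment is modeled, the hidden graph is a Hamiltonian cycle \cite{GK} or a matching \cite{BAKAF,ABKRS}.

The number of tests depends strongly on what the tester is allowed to do:
\begin{itemize}
\item With \emph{adaptive} tests, both families can be learned with asymptotically as many tests as there are bits in the description of $G$ \cite{Johann}.
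\item With \emph{deterministic non-adaptive} tests, learning a matching takes at least $0.32\binom n2$ tests \cite{ABKRS}, so pooling is of little help.
\item With \emph{randomized non-adaptive} tests and a small probability of error, $O(n\log n)$ tests suffice \cite{ABKRS,AC}. The known upper and lower bounds differ by a constant factor.
\end{itemize}
This paper closes the gap in the third setting, for matchings, for Hamiltonian cycles, and for bounded-degree graphs in general.

\subsection{Problem Setup}

We identify a graph with its set of edges. Fix an integer $d\ge1$, let $n\to\infty$ through even values, and write $k=\frac{dn}{2}$. In a graph of maximum degree at most $d$, a vertex is \emph{deficient} if its degree is less than $d$.

\begin{definition}
The class $\cG(d,u)$ consists of all graphs on $[n]$ having maximum degree at most $d$ and at most $u$ deficient vertices. We let $u$ depend on $n$, with $u+1=n^{\beta+o(1)}$ for a fixed $\beta\in[0,1]$.
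\end{definition}

Thus, $\cG(1,0)$ is the class of perfect matchings and $\cG(1,n)$ is the class of all matchings. Hamiltonian cycles lie in $\cG(2,0)$, and $\cG(d,n)$ contains every graph of maximum degree at most $d$.

A \emph{non-adaptive design} is a possibly random list of $T$ subsets of $[n]$, chosen before any outcome is seen. A \emph{decoder} maps the design and the outcomes to an estimate $\hat G$. The error probability on a class $\cG$ is
\begin{equation}
\Pe=\max_{G\in\cG}\bP(\hat G\ne G),
\end{equation}
where the probability is over the randomness of the design and decoder. In particular, no distribution is assumed on $G$.

\begin{definition}
The \emph{rate} of an algorithm that uses $T$ tests on the class $\cG$ is $\frac1T\log_2|\cG|$. A rate $R$ is \emph{achievable} if for every $\epsilon>0$ one can attain $\Pe\to0$ with $T\le\frac{1+\epsilon}{R}\log_2|\cG|$.
\end{definition}

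\subsection{Prior Work}

{\bf Hidden graphs.} Grebinski and Kucherov \cite{GK} learned Hamiltonian cycles with $O(n\log n)$ adaptive tests, and Beigel et al.~\cite{BAKAF} did the same for matchings. Johann's adaptive algorithm \cite{Johann} finds any $k$ edges with $k\log_2\frac{n^2}{k}+O(k)$ tests.

The work closest to ours is that of Alon, Beigel, Kasif, Rudich, and Sudakov \cite{ABKRS}. Using randomly placed projective planes, they learned a matching with about $1.44\,n\log_2n$ tests in one round, and about $0.72\,n\log_2n$ tests in two rounds, against a lower bound of $0.5\,n\log_2n$. Angluin and Chen \cite{AC} gave a one-round algorithm with $O(dn\log n)$ tests for maximum degree $d$. Some restriction on the degrees is needed, since general graphs with $k$ edges require a number of non-adaptive tests that is quadratic in $k$ \cite{AB}.

Li, Fresacher, and Scarlett \cite{LFS} obtained explicit constants for Erd\H{o}s--R\'enyi graphs under i.i.d.\ designs, and somewhat weaker ones for graphs of bounded degree. Later work on random graphs and hypergraphs, such as \cite{ART,Ta}, has mainly concerned scaling laws and decoding time.

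{\bf Group testing.} If pairs of vertices are viewed as items and edges as defectives, our problem becomes group testing \cite{AJS} in which every pool must be a clique. For unconstrained pools and a uniformly random defective set, Coja-Oghlan, Gebhard, Hahn-Klimroth, and Loick \cite{CGHL} found the optimal non-adaptive rate and attained it in polynomial time by spatial coupling. With $\Theta(n)$ defectives among $\binom n2$ items, that rate is $\log2\approx0.693$. The obstacle to a higher rate is the presence of \emph{masked} defectives, all of whose tests contain another defective; see also \cite{MT,Aldridge,BPS}.

McMorrow and Scarlett \cite{MS} showed that this obstacle disappears under a one-sided criterion: at rate $1$, one can find almost all defectives with \emph{no false positives}. They start from a two-sided approximate estimate and refine it on the same tests, comparing nearby sets by how many positive tests they explain. The refinement works because most defectives are alone in many of their tests. Their decoder takes exponential time.

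\subsection{Rates Implied by Prior Works}

The following standard estimate is proved in Appendix \ref{app:count}.

\begin{lemma}\label{lem:count}
The probability that $d$ independent uniformly random perfect matchings of $[n]$ are pairwise edge-disjoint is bounded away from zero. Moreover, for every $u$,
\begin{equation}
\log_2|\cG(d,u)|=(1+o(1))\,k\log_2n .
\end{equation}
\end{lemma}

A deterministic algorithm with $T$ tests is correct on at most $2^T$ graphs, even if it is adaptive. Averaging over a uniformly random $G\in\cG$ gives the \emph{counting bound} $\Pe\ge1-2^T/|\cG|$, so no rate above $1$ is achievable. We are not aware of a stronger converse for randomized algorithms on any of the classes $\cG(d,u)$.

In the other direction, the one-round algorithm of \cite{ABKRS} has rate $\frac{\log2}{2}\approx0.347$. The best bound of \cite{LFS} for graphs with $\Theta(n)$ edges, which is proved for the Erd\H{o}s--R\'enyi model, corresponds to rate $\frac{1}{\ee\log2}\approx0.531$.

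\subsection{Contributions}

Our results are as follows:
\begin{itemize}
\item We give a non-adaptive design and a polynomial-time decoder that attain the counting bound for perfect matchings, Hamiltonian cycles, and $d$-regular graphs. This rate is higher than that of unconstrained group testing with the same numbers of items and defectives.
\item We find the optimal non-adaptive rate on $\cG(d,u)$ for every $d$ and $\beta$, with a strong converse for arbitrary designs. In particular, the optimal rate for arbitrary matchings is $\log 2$.
\item We show that two rounds attain the counting bound on all of these classes.
\end{itemize}

The main idea, taken from \cite{MS}, is to obtain an estimate with no false positives at rate $1$ by counting explained tests. For graphs such an estimate is especially useful, because each missed edge leaves its two endpoints visibly short of degree $d$.

We also use the finite-plane designs of \cite{ABKRS}, and the spatial coupling and weighted score of \cite{CGHL}, whose final clean-up phase likewise counts unexplained tests. The new ingredients are a way to couple pools that must be cliques, a localization that leaves only $O(1)$ errors to correct in each part of the design, the completion by degrees, and a converse for matchings, whose edges are not independent.

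\subsection{Notation}

From here on $\log$ denotes the natural logarithm. A \emph{pair} is a two-element set of vertices, and a test \emph{contains} a pair if it contains both of its vertices. We write $G[U]$ for the set of edges of $G$ inside $U$, and $\mathbb F_s$ for the field of prime order $s$. Asymptotic notation may hide dependence on fixed parameters, but it is uniform over the hidden graph and, in the converse, over the design.

\section{Main Results}

Define
\begin{equation}
c(\beta)=\max\big\{\log2,\ \min\{1,2\beta\}\big\},\qquad T^*=\frac{c(\beta)}{\log2}\,k\log_2n .
\end{equation}
We first state a one-sided guarantee, and then the two halves of the exact recovery threshold. All three theorems are proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:subset}
Fix $d\ge1$, $c\in[\log2,1]$, and $\epsilon>0$. There are a non-adaptive design with $T\le(1+\epsilon)\frac{c}{\log2}k\log_2n$ tests and a polynomial-time decoder such that, for every graph $G$ of maximum degree at most $d$, with probability $1-o(1)$,
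\begin{equation}
\hat G\subseteq G\qquad\text{and}\qquad|G\setminus\hat G|<n^{1-c}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ach}
Fix $d\ge1$, $\beta\in[0,1]$, and $\epsilon>0$. There are a non-adaptive design with $T\le(1+\epsilon)T^*$ tests and a polynomial-time decoder with $\Pe\to0$ on $\cG(d,u)$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Fix $d\ge1$, $\beta\in[0,1]$, and $\epsilon>0$. Every non-adaptive design with $T\le(1-\epsilon)T^*$ tests has $\Pe\to1$ on $\cG(d,u)$, for every decoder.
\end{theorem}

Hence, the optimal non-adaptive rate on $\cG(d,u)$ is
\begin{equation}
R^*(\beta)=\begin{cases}
1 & 0\le\beta\le\frac{\log2}{2},\\[2pt]
\frac{\log2}{2\beta} & \frac{\log2}{2}\le\beta\le\frac12,\\[2pt]
\log2 & \frac12\le\beta\le1.
\end{cases}
\end{equation}
There are $\frac12(n-1)!=2^{(1+o(1))n\log_2n}$ Hamiltonian cycles, so Theorem \ref{thm:ach} with $d=2$ and $u=0$ also meets the counting bound for this smaller class. Table \ref{tab} lists the resulting constants.

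\begin{table}[h]
\centering
\caption{Optimal number of tests divided by $n\log_2n$, as $n\to\infty$}\label{tab}
\begin{tabular}{lcc}
\hline
Hidden graph & One round & Two or more rounds\\
\hline
Perfect matching & $1/2$ & $1/2$\\
Arbitrary matching & $1/(2\log2)\approx0.721$ & $1/2$\\
Hamiltonian cycle & $1$ & $1$\\
$d$-regular graph & $d/2$ & $d/2$\\
Maximum degree at most $d$ & $d/(2\log2)$ & $d/2$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
{\em (Discussion on Computation)} The exponent in the decoding time does not depend on $\epsilon$. However, the constants in the design grow rapidly as $\epsilon\to0$, and our error terms decay slowly. We make no claim about performance at practical values of $n$.
\end{remark}

The shape of $R^*$ has a simple explanation. In a good design of rate $\frac{\log2}{c}$, each pair lies in about $c\log_2n$ tests, each of which contains some other edge with probability about $\frac12$. A pair is therefore masked with probability about $n^{-c}$. This has the following effects:
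\begin{itemize}
\item About $n^{1-c}$ edges are masked, and Theorem \ref{thm:subset} finds essentially all of the others.
\item The endpoints of the missed edges span about $n^{2(1-c)}\cdot n^{-c}$ masked non-edges. Since $c\ge\log2>\frac23$, there are typically none, so in a regular graph the missed edges can be read off.
\item The deficient vertices span about $n^{2\beta-c}$ masked non-edges. Any of these can be exchanged with any masked edge, so recovery fails when $c<\min\{1,2\beta\}$.
\end{itemize}

Theorem \ref{thm:subset} also shows that a small second round removes the dependence on $\beta$. Together with the counting bound, this gives the last column of Table \ref{tab}.

\begin{corollary}\label{cor:two}
For any fixed $d$ and $\epsilon>0$, there is a polynomial-time two-round algorithm with at most $(1+\epsilon)k\log_2n$ tests and $\Pe\to0$ on $\cG(d,n)$. Its second round has $O(\sqrt n\log n)$ tests.
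\end{corollary}

\section{Proofs}\label{sec:proofs}

The standard inequalities used below are collected in Appendix \ref{app:tools}.

\subsection{Proof of Theorem \ref{thm:subset} (One-Sided Recovery)}\label{sec:subset}

\medskip
\noindent\textbf{\underline{Preliminaries and Roadmap}}
\medskip

\noindent Let $\Delta=c\log_2n$, so that $\Delta\ge\log n$ and $2^{-\Delta}=n^{-c}$. Let $\delta=\min\{\frac{\epsilon}{13},\frac1{20}\}$. The design is assembled from the following affine version of the random planes of \cite{ABKRS}.

\begin{definition}
Let $s$ be prime. A \emph{layer of order $s$} on a vertex set $U$ assigns to each vertex of $U$ an independent uniform point of $\mathbb F_s^2$. Each of the $s^2+s$ lines of $\mathbb F_s^2$ defines a test, consisting of the vertices whose points lie on it. For a pair $e\subseteq U$, we write $t(e)$ for the test of the line through the two points of $e$, taking the horizontal line if they coincide.
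\end{definition}

Given the points of $e$, each other vertex of $U$ lies in $t(e)$ with probability $\frac1s$. Hence,
\begin{equation}\label{eq:one-over-s}
\bP\big(f\subseteq t(e)\big)\le\frac1s\qquad\text{for every pair }f\ne e.
\end{equation}

The proof has three parts:
\begin{enumerate}
\item We cover all pairs by \emph{blocks}, each containing $O(\log^4n)$ edges, and test the blocks separately.
\item Within a block, we classify the pairs in a fixed order, using the edges already found. We show that this makes only $O(1)$ errors in every block.
\item We then decide each pair again, according to how many positive tests it alone explains. Since $O(1)$ errors affect only $o(\Delta)$ tests of any other pair, this removes all false edges.
\end{enumerate}

\medskip
\noindent\textbf{\underline{The Test Design}}
\medskip

\noindent{\bf Weights.} For an integer $K\ge4$, let $W=\binom K2$, $\gamma=\frac{2}{K^2}$, and
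\begin{equation}
w_j=-\log\big(1-2^{j\gamma-1}\big),\qquad j=0,\dots,W-1.
\end{equation}
These are positive and finite because $\gamma W=1-\frac1K$. Let $w_{\max}$ be the largest of them. The substitution $z=2^{x-1}$ gives
\begin{equation}
\int_0^1-2^{-x}\log\big(1-2^{x-1}\big)\,dx=\frac{1}{2\log2}\Big[\log z+\frac{1-z}{z}\log(1-z)\Big]_{1/2}^{1}=1 .
\end{equation}
The integrand is non-negative and continuous on $[0,1)$. By considering Riemann sums, we can therefore fix $K$ so that
\begin{equation}\label{eq:K}
\gamma W\ge1-\delta\qquad\text{and}\qquad\gamma\sum_{j=0}^{W-1}2^{-j\gamma}w_j\ge1-\delta .
\end{equation}

{\bf Positions and frames.} Let $J=\lceil128W/\delta\rceil$, and list the two-element subsets of $[K]$ as $\sigma_0,\dots,\sigma_{W-1}$. Vertices will receive labels from a set $[L]$, and each two-element set $A\subseteq[L]$ will have a \emph{position} $\pi(A)\in\{0,\dots,J-1\}$. A \emph{frame} is an injection $\phi:[K]\to[L]$ such that
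\begin{equation}
\pi(\phi(\sigma_j))\equiv\pi(\phi(\sigma_0))+j\pmod J\qquad\text{for all }j.
\end{equation}
In words, a frame is a clique of labels whose two-element subsets occupy $W$ consecutive positions. The next lemma, proved in Appendix \ref{app:frames}, is what makes spatial coupling possible with cliques.

\begin{lemma}\label{lem:frames}
For every sufficiently large $L$, there are a map $\pi$ and a number $\rho>0$ such that:
\begin{enumerate}
\item[(i)] for every two-element $A\subseteq[L]$ and every $j$, the number of frames with $\phi(\sigma_j)=A$ lies between $(1-\delta)\rho$ and $(1+\delta)\rho$;
\item[(ii)] at most $WL^2/J$ sets $A$ have $\pi(A)<W$.
\end{enumerate}
\end{lemma}

Fix such $L\ge128/\delta$, $\pi$, and $\rho$; none of them depends on $n$. A \emph{seed set} is a subset of $[L]$ that is either a singleton or a two-element set of position less than $W$.

{\bf The tests.} Let $s_0$ be the least prime that is at least $\sqrt k/\log^2n$, and put $\kappa=k/s_0^2$. Let $s$ and $s_1$ be the least primes satisfying
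\begin{equation}\label{eq:orders}
s^2\ge\frac{\kappa K^2}{L^2\log2},\qquad s_1^2\ge\frac{16\kappa}{L^2}.
\end{equation}
By the prime number theorem, $\kappa=(1+o(1))\log^4n$ and both inequalities in \eqref{eq:orders} are tight to within a factor $1+o(1)$. The design is generated as follows, with all random choices independent:
\begin{enumerate}
\item Draw one layer of order $s_0$ on $[n]$. Its vertex sets are not tested; we call them \emph{blocks}. For a pair $e$, the block $t(e)$ is the \emph{home} of $e$.
\item Give each vertex a uniform label in $[L]$. For a block $B$ and $A\subseteq[L]$, let $B_A$ be the set of vertices of $B$ with labels in $A$.
\item For each block $B$ and frame $\phi$, test $D=\lceil(1+10\delta)\gamma\Delta/\rho\rceil$ layers of order $s$ on $B_{\phi([K])}$. These are the \emph{main layers} of $B$.
\item For each block $B$ and seed set $A$, test $\lceil4\log n\rceil$ layers of order $s_1$ on $B_A$. These are the \emph{seed layers} of $B$.
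\end{enumerate}

There are $(1+o(1))k/\kappa\le n$ blocks, and by Lemma \ref{lem:frames} there are at most $(1+\delta)\rho L^2/2$ frames and at most $L+WL^2/J$ seed sets. Hence, for large $n$,
\begin{equation}
T\le(1+o(1))\Big[(1+\delta)(1+10\delta)\frac{k\Delta}{\log2}+64\Big(\frac1L+\frac WJ\Big)k\log n\Big]\le(1+13\delta)\frac{k\Delta}{\log2},
\end{equation}
which is within the number allowed by the theorem.

\medskip
\noindent\textbf{\underline{The Decoder}}
\medskip

\noindent A \emph{seed pair} is a pair whose set of labels is a seed set. Every other pair is a \emph{main pair}, and its position is that of its set of labels.

Fix a block $B$ and a main pair $e\subseteq B$. Let $\Lambda(e)$ be the set of main layers of $B$ whose vertex set contains $e$, and let $t_\lambda(e)$ be the test of $e$ in the layer $\lambda\in\Lambda(e)$. If $\lambda$ has frame $\phi$, then the labels of $e$ form $\phi(\sigma_j)$ for a unique $j=j(\lambda,e)$, called the \emph{offset}. The \emph{predecessors} of $e$ in $\lambda$ are the pairs in $B$ whose labels form $\phi(\sigma_i)$ for some $i<j$. Since $e$ has position at least $W$, each predecessor is a seed pair or a main pair of smaller position.

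Each offset occurs in at least $(1-\delta)\rho D$ layers of $\Lambda(e)$. Combining this with \eqref{eq:K} and $(1-\delta)^2(1+10\delta)\ge1+7\delta$ gives
\begin{equation}\label{eq:budget}
|\Lambda(e)|\ge(1+7\delta)\Delta,\qquad\sum_{\lambda\in\Lambda(e)}2^{-j(\lambda,e)\gamma}\,w_{j(\lambda,e)}\ge(1+7\delta)\Delta .
\end{equation}
Note also that each block has $O(\log n)$ layers in total.

Adapting the terminology of \cite{MS}, we say that a set $H$ of pairs \emph{explains} a positive test if the test contains a member of $H$. The decoder is Algorithm \ref{alg}, in which $\xi>0$ is a constant fixed in \eqref{eq:consts} below. It clearly runs in polynomial time.

\begin{algorithm}[h]
\caption{One-sided decoder}\label{alg}
\begin{algorithmic}[1]
\STATE Set $\hat G=\emptyset$.
\FOR{each block $B$}
\STATE Let $H$ be the set of seed pairs in $B$ that lie in no negative test.
\FOR{each main pair $e\subseteq B$, in order of increasing position}
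\STATE Let $\hat S(e)$ be the sum of $w_{j(\lambda,e)}$ over those $\lambda\in\Lambda(e)$ for which $t_\lambda(e)$ contains no predecessor of $e$ belonging to $H$.
\STATE Add $e$ to $H$ if all tests $t_\lambda(e)$ are positive and $\hat S(e)\ge(1+2\delta)\Delta$.
\ENDFOR
\STATE Add to $\hat G$ every seed pair of $H$ whose home is $B$.
\FOR{each main pair $e$ whose home is $B$}
\STATE Add $e$ to $\hat G$ if at least $\xi\Delta$ of the tests $t_\lambda(e)$ are positive and not explained by $H\setminus\{e\}$.
\ENDFOR
\ENDFOR
\RETURN $\hat G$
\end{algorithmic}
\end{algorithm}

\medskip
\noindent\textbf{\underline{Detailed Proof}}
\medskip

\noindent Fix a graph $G$ of maximum degree at most $d$, and note that $|G|\le k$.

\begin{lemma}\label{lem:blocks}
With probability $1-o(1)$, every block $B$ satisfies the following:
\begin{enumerate}
\item[(i)] $|B|\le2n/s_0=n^{1/2+o(1)}$;
\item[(ii)] $G[B]$ becomes a matching after deleting at most $6d$ edges;
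\item[(iii)] for each $A\subseteq[L]$ with $|A|\in\{1,2\}$, at most $|A|\kappa/L^2+2d\log^3n$ edges of $G[B]$ have label set $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A given block contains each vertex independently with probability $1/s_0=n^{-1/2+o(1)}$. It suffices to show that each property fails for this block with probability $o(1/n)$. For (i), this is the Chernoff bound.

For (ii), $G$ has at most $d^2n$ two-edge paths. The probability that $B$ contains three vertex-disjoint ones is thus at most $(d^2ns_0^{-3})^3=n^{-3/2+o(1)}$. If it does not, a maximal vertex-disjoint family of such paths in $B$ covers at most six vertices. Deleting the edges that meet these vertices leaves a matching.

For (iii), partition $G$ greedily into at most $2d$ matchings. Each edge lies in $B$ and has label set $A$ with probability $|A|/(L^2s_0^2)$, independently within each matching. The count for one matching is binomial with mean at most $\kappa$, so it exceeds its mean by $\log^3n$ with probability $\exp(-\Omega(\log^2n))$. The means sum to at most $|A|\kappa/L^2$.
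\end{proof}

From now on we condition on blocks and labels with these properties. The main and seed layers remain independent. We next show that, within one layer, the tests of boundedly many pairs behave independently, even if the pairs overlap.

\begin{lemma}\label{lem:indep}
Fix an integer $h$. Consider a main or seed layer, with order $q\in\{s,s_1\}$ and vertex set $U$. Let $e_1,\dots,e_h\subseteq U$ be distinct pairs, and let $F_i\subseteq G[U]\setminus\{e_i\}$. Then, uniformly in these choices,
\begin{equation}\label{eq:indep}
\bP\big(\text{for all $i$, $t(e_i)$ contains no edge of $F_i$}\big)=\exp\Big(-\frac{1}{q^2}\sum_{i=1}^h|F_i|\Big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Call an edge of $G[U]$ exceptional if it meets some $e_i$ or is deleted in Lemma \ref{lem:blocks}(ii). There are $O(1)$ exceptional edges. By \eqref{eq:one-over-s}, with probability $1-O(1/q)$, no $t(e_i)$ contains an exceptional edge of $F_i$ or a pair $e_{i'}$ with $i'\ne i$. At a cost of $o(1)$, we may therefore remove the exceptional edges from each $F_i$ and assume that the $h$ lines are distinct.

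Condition on the points of $e_1\cup\dots\cup e_h$. The remaining edges are disjoint from this set and from each other, so their points are independent. Each such edge lies in a given $t(e_i)$ with probability $q^{-2}$. It lies in two given tests with probability at most $q^{-4}$, since distinct lines share at most one point. If $r_f$ is the number of sets $F_i$ containing $f$, the conditional probability of our event is thus
\[
\prod_f\big(1-r_fq^{-2}+O(q^{-4})\big).
\]
By Lemma \ref{lem:blocks}(iii) there are $O(q^2)$ factors, and $\sum_fr_f=\sum_i|F_i|-O(1)$. This gives \eqref{eq:indep}.
\end{proof}

For a main pair $e$ in a block and $\lambda\in\Lambda(e)$, define the indicators
\begin{align}
V_\lambda(e)&=\mathbf 1\{t_\lambda(e)\text{ contains no edge of $G$ that is a predecessor of }e\},\\
Z_\lambda(e)&=\mathbf 1\{t_\lambda(e)\text{ contains no edge of $G$ other than }e\},
\end{align}
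so that $Z_\lambda(e)\le V_\lambda(e)$. Let
\begin{equation}
S(e)=\sum_{\lambda\in\Lambda(e)}w_{j(\lambda,e)}V_\lambda(e),\qquad Z(e)=\sum_{\lambda\in\Lambda(e)}Z_\lambda(e).
\end{equation}
Here $S(e)$ is the value that $\hat S(e)$ would take if all earlier decisions were correct. For an edge, $Z(e)$ counts the tests called ``good'' in \cite{MS}. For a non-edge, it counts the negative tests among the $t_\lambda(e)$. Fix constants $\alpha>0$, $y\in(0,1)$, and $\xi>0$ such that
\begin{equation}\label{eq:consts}
\alpha=\frac{\delta}{w_{\max}},\qquad\Big(\frac{1+y}{2}\Big)^{1+7\delta}\le2^{-(1+2\delta)},\qquad y^{-2\xi}\le2^{\delta}.
\end{equation}

\begin{lemma}\label{lem:moments}
For fixed $h$ and distinct main pairs $e_1,\dots,e_h$ in one block,
\begin{align}
\bE\prod_{i=1}^h\ee^{S(e_i)}\mathbf 1\{Z(e_i)=0\}&\le n^{o(1)},\label{eq:m1}\\
\bE\prod_{i=1}^h\ee^{-\alpha S(e_i)}&\le\ee^{-(1+6\delta)\alpha h\Delta}\,n^{o(1)},\label{eq:m2}\\
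\bE\prod_{i=1}^hy^{Z(e_i)}&\le2^{-(1+2\delta)h\Delta}\,n^{o(1)}.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Each expectation factorizes over the layers. Consider one main layer and a pair $e_i$ in it, with offset $j$ and indicators $V$ and $Z$. Let $\mu s^2$ be the number of edges that are predecessors of $e_i$. Let $\mu's^2$ be the number of remaining edges in the vertex set of the layer, not counting $e_i$. By Lemma \ref{lem:blocks}(iii), these numbers are at most $(2j+o(1))\kappa/L^2$ and $(K^2-2j+o(1))\kappa/L^2$, respectively. Hence, by \eqref{eq:orders},
\begin{equation}\label{eq:loads}
\mu\le j\gamma\log2+o(1),\qquad\mu'\le(1-j\gamma)\log2+o(1).
\end{equation}
Since $Z\le V$, the factors contributed by this pair and layer to the three products are
\[
\ee^{w_jV}(1-Z)=1+(\ee^{w_j}-1)V-\ee^{w_j}Z,\qquad
\ee^{-\alpha w_jV}=1-(1-\ee^{-\alpha w_j})V,\qquad
y^Z=1-(1-y)Z .
\]
Multiply these over the pairs $e_i$ in the layer, expand, and apply Lemma \ref{lem:indep} to each term. Up to an additive $o(1)$, the expectation is obtained by replacing each $V$ by $\ee^{-\mu}$ and each $Z$ by $\ee^{-\mu-\mu'}$. The resulting factors are non-negative, and \eqref{eq:loads} bounds them as follows:
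\begin{align}
1-\ee^{-\mu}+\ee^{-\mu}\ee^{w_j}(1-\ee^{-\mu'})&\le1+o(1),\\
1-(1-\ee^{-\alpha w_j})\ee^{-\mu}&\le\exp\big(-(1-\tfrac\delta2)\alpha2^{-j\gamma}w_j\big)+o(1),\\
1-(1-y)\ee^{-\mu-\mu'}&\le\tfrac{1+y}{2}+o(1).
\end{align}
The first line uses the definition of $w_j$, and the second uses $1-\ee^{-x}\ge(1-\frac\delta2)x$ for $0\le x\le\delta$.

The main terms on the right are bounded away from zero. Over $O(\log n)$ layers, the error terms therefore amount to a factor $n^{o(1)}$. The lemma follows from \eqref{eq:budget}, \eqref{eq:consts}, and $(1-\frac\delta2)(1+7\delta)\ge1+6\delta$.
\end{proof}

Call a main pair $e$ \emph{bad} in a block if it is an edge with $S(e)<(1+3\delta)\Delta$, or a non-edge with $Z(e)=0$ and $S(e)\ge(1+\delta)\Delta$. Let $m=\lceil\log n/\sqrt{\log\log n}\rceil$, which is $o(\Delta)$.

\begin{lemma}\label{lem:events}
There is a constant $h$ such that, with probability $1-o(1)$, the following hold in every block $B$:
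\begin{enumerate}
\item[(i)] every seed pair in $B$ that is not an edge lies in a negative test;
\item[(ii)] there are at most $2h$ bad pairs;
\item[(iii)] for every main pair $e\subseteq B$ and every pair $f\ne e$, at most $m$ of the tests $t_\lambda(e)$ contain $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $e\subseteq B$ be a non-edge whose label set $A$ is a seed set. We have $|G[B_A]|\le(\frac14+o(1))s_1^2$. By Lemma \ref{lem:indep}, in each seed layer on $B_A$ the test $t(e)$ is positive with probability at most $1-\ee^{-1/4}+o(1)<\ee^{-1}$. All of these tests are positive with probability at most $n^{-4}$, and there are at most $n^3$ choices of $(B,e)$.

For (ii), Markov's inequality and \eqref{eq:m1} show that $h$ given non-edges are all bad with probability at most $\ee^{-(1+\delta)h\Delta}n^{o(1)}$. A block has $n^{1+o(1)}$ pairs and $\Delta\ge\log n$, so it contains $h$ bad non-edges with probability at most $n^{-\delta h+o(1)}$. Similarly, \eqref{eq:m2} shows that $h$ given edges are all bad with probability at most $n^{-3\delta\alpha h+o(1)}$, and a block has only $n^{o(1)}$ edges. Choose $h$ with $\delta h\ge2$ and $3\delta\alpha h\ge2$, and take a union bound over the blocks.

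For (iii), by \eqref{eq:one-over-s} and the independence of the layers, a given triple $(B,e,f)$ fails with probability at most
\[
2^{|\Lambda(e)|}s^{-m}=\exp\big(O(\log n)-\Omega(\log n\sqrt{\log\log n})\big)=n^{-\omega(1)}.
\]
There are at most $n^5$ such triples.
\end{proof}

Call a pair $e$ \emph{weak} if it is a main pair and $Z(e)<2\xi\Delta$ in its home block.

\begin{lemma}\label{lem:decode}
If the events of Lemma \ref{lem:events} hold and $n$ is large, then $\hat G\subseteq G$ and every edge of $G\setminus\hat G$ is weak.
\end{lemma}

\begin{proof}
Fix a block. By Lemma \ref{lem:events}(i), $H$ classifies the seed pairs correctly. We show by induction along the order of processing that every pair misclassified by $H$ is bad.

When a main pair $e$ is processed, all of its predecessors have been classified. By the induction hypothesis and Lemma \ref{lem:events}(ii), at most $2h$ of them are wrong. Lemma \ref{lem:events}(iii) then gives
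\[
|\hat S(e)-S(e)|\le2hm\,w_{\max}<\delta\Delta .
\]
Suppose that $e$ is not bad. If it is an edge, its tests are positive and $\hat S(e)\ge(1+2\delta)\Delta$, so it is added to $H$. If it is a non-edge, then either it has a negative test or $\hat S(e)<(1+2\delta)\Delta$, so it is not added. This completes the induction, and the final $H$ has at most $2h$ errors.

Now let $e$ be a main pair whose home is this block. At most $2hm<\xi\Delta$ of the tests $t_\lambda(e)$ contain a misclassified pair other than $e$. If $e$ is a non-edge, each of its other positive tests contains an edge belonging to $H\setminus\{e\}$, so $e\notin\hat G$. If $e$ is an edge, each of its other tests with $Z_\lambda(e)=1$ is positive and not explained by $H\setminus\{e\}$. Hence, $e\in\hat G$ whenever $Z(e)\ge2\xi\Delta$.
\end{proof}

\begin{lemma}\label{lem:weak}
For $r\in\{1,2,3\}$, any $r$ distinct pairs are all weak with probability at most $n^{-(1+\delta)cr+o(1)}$.
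\end{lemma}

\begin{proof}
Different blocks use independent layers, so it is enough to treat main pairs with a common home. By Markov's inequality, \eqref{eq:m3}, and \eqref{eq:consts}, the probability is then at most
\[
y^{-2\xi r\Delta}\,2^{-(1+2\delta)r\Delta}\,n^{o(1)}\le2^{-(1+\delta)r\Delta}\,n^{o(1)}.\qedhere
\]
\end{proof}

The expected number of weak edges is thus at most $k\,n^{-(1+\delta)c+o(1)}=o(n^{1-c})$. Markov's inequality and Lemma \ref{lem:decode} complete the proof of Theorem \ref{thm:subset}. \qed

\subsection{Proof of Theorem \ref{thm:ach} (Achievability for Exact Recovery)}

We use the design of Section \ref{sec:subset} with $c=c(\beta)$. If $\beta\ge\frac12$, then $c=1$ and Theorem \ref{thm:subset} already gives $\hat G=G$. We therefore assume that $\beta<\frac12$, so that $c\ge2\beta$.

After running Algorithm \ref{alg}, call a vertex \emph{open} if its degree in $\hat G$ is less than $d$. The decoder returns $\hat G$ together with every pair of open vertices that lies in no negative test.

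We again condition on blocks and labels as in Lemma \ref{lem:blocks}. Suppose that the events of Lemma \ref{lem:events} hold, so that $\hat G\subseteq G$. An edge of $G\setminus\hat G$ then has two open endpoints and lies in no negative test. Thus, every edge of $G$ is returned.

Now suppose that a non-edge $f$ is returned. It lies in no negative test, so it is a main pair with $Z(f)=0$, and in particular it is weak. Each endpoint of $f$ is open, so by Lemma \ref{lem:decode} it is deficient in $G$ or belongs to a weak edge. No edge contains both endpoints of $f$. Hence, one of the following configurations is present:
\begin{itemize}
\item a weak non-edge joining two deficient vertices (at most $u^2$ choices);
\item a weak edge, and a weak non-edge joining one of its endpoints to a deficient vertex (at most $udn$ choices);
\item two distinct weak edges, and a weak non-edge joining an endpoint of one to an endpoint of the other (at most $d^2n^2$ choices).
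\end{itemize}
By Lemma \ref{lem:weak}, the probability that any such configuration exists is at most
\begin{equation}
n^{2\beta-(1+\delta)c+o(1)}+n^{1+\beta-2c+o(1)}+n^{2-3c+o(1)}.
\end{equation}
The first term vanishes because $2\beta\le c$. The other two vanish because $1+\beta-2c\le1-\frac32c$ and $c\ge\log2>\frac23$. \qed

\subsection{Proof of Corollary \ref{cor:two}}

In the first round, apply Theorem \ref{thm:subset} with $c=\log2$ and with $\epsilon/2$ in place of $\epsilon$. With probability $1-o(1)$, we have $\hat G\subseteq G$ and $|G\setminus\hat G|\le n^{1/3}$; condition on this.

The second round has $\lceil6\sqrt n\log n\rceil$ independent tests. To form one, sample each vertex with probability $n^{-1/4}$, and then discard every sampled vertex that has a sampled neighbor in $\hat G$. The resulting test contains no edge of $\hat G$.

Fix a non-edge $f$. Both of its vertices are sampled with probability $n^{-1/2}$. Given this, the probability that a $G$-neighbor of either vertex is sampled, or that an edge of $G\setminus\hat G$ disjoint from $f$ is sampled, is at most $2dn^{-1/4}+n^{1/3-1/2}\le\frac12$. When neither happens, the test contains $f$ and is negative. So $f$ avoids all negative tests with probability at most $n^{-3}$. By the union bound, the pairs lying in no negative test are exactly the edges of $G$, with probability $1-o(1)$. \qed

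\subsection{Proof of Theorem \ref{thm:conv} (Converse)}

When $c(\beta)=\log2$, the theorem is the counting bound. Otherwise $c(\beta)=2\min\{\beta,\frac12\}$, and it suffices to prove that $\Pe\to1$ whenever
\begin{equation}\label{eq:Tconv}
T\le(1-\epsilon)\frac{2b\,k\log n}{\log^22}
\end{equation}
for fixed $\epsilon\in(0,1)$ and $0<b<\min\{\beta,\frac12\}$. We exhibit a distribution on $\cG(d,u)$ under which every deterministic design and decoder succeed with probability $o(1)$. The randomized case follows by averaging.

Let $u_0=2\lceil n^b/2\rceil$, which is at most $u$ for large $n$. Let $M_1$ be a uniformly random matching with exactly $u_0$ unmatched vertices, and let $M_2,\dots,M_d$ be uniformly random perfect matchings, all independent. Put $G=M_1\cup\dots\cup M_d$, and let $\mathcal D$ be the event that the $M_i$ are pairwise edge-disjoint.

On $\mathcal D$ we have $G\in\cG(d,u)$, and our distribution is that of $G$ given $\mathcal D$. Since $M_1$ can be obtained by deleting random edges from a uniform perfect matching, Lemma \ref{lem:count} shows that $\bP(\mathcal D)$ is bounded away from zero. Events of probability $1-o(1)$ therefore retain this property given $\mathcal D$, and we postpone the conditioning until the end.

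\begin{definition}
A pair $f$ is \emph{masked} if every test containing $f$ contains an edge of $G$ other than $f$.
\end{definition}

As in \cite{CGHL,MS}, we will exchange a masked edge for a masked non-edge. In group testing, masking probabilities are bounded from below by a correlation inequality \cite{MT,Aldridge,CGHL,BPS}, which requires independent items. We obtain the needed independence by revealing a fine random partition that each matching respects.

\medskip
\noindent\textbf{\underline{Step 1: Many Pairs Are Easy to Mask}}
\medskip

\noindent Call a test \emph{large} if it has more than $\sqrt n\log n$ vertices, and \emph{ordinary} otherwise.

\begin{lemma}\label{lem:large}
With probability $1-o(1)$, every large test contains at least two edges of $M_1$.
\end{lemma}

\begin{proof}
Take a set of $a=\lceil\sqrt n\log n\rceil$ vertices in the test. Repeat the following $\lfloor a/4\rfloor$ times: choose a vertex of this set that has not yet been revealed, and reveal it together with its partner in $M_1$, if it has one. Given the past, the chosen vertex is unmatched with probability $o(1)$, and otherwise its partner is uniform among the other unrevealed vertices. At least $a/2$ of these lie in our set. The number of edges found thus stochastically dominates $\mathrm{Bin}(\lfloor a/4\rfloor,\frac{a}{3n})$, whose mean is $\Theta(\log^2n)$. It is less than two with probability $n^{-\omega(1)}$, and there are $O(n\log n)$ tests.
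\end{proof}

Call a pair \emph{light} if it lies in at most $\log^4n$ ordinary tests. For an ordinary test $t$ and a light pair $f$, define
\begin{equation}
\nu_t=\frac dn\cdot\#\{\text{light pairs in }t\},\qquad
\chi(f)=\sum_{\text{ordinary }t\supseteq f}-\log\big(1-\ee^{-\nu_t}\big).
\end{equation}
Call $f$ \emph{cheap} if it is light, every ordinary test $t\supseteq f$ has $\nu_t\ge\log^{-2}n$, and $\chi(f)\le(2-\epsilon)b\log n$. These notions depend only on the design.

\begin{lemma}\label{lem:cheap}
For large $n$, at least $\frac\epsilon3\binom n2$ pairs are cheap.
\end{lemma}

\begin{proof}
The ordinary tests contain at most $Tn\log^2n=O(n^2\log^3n)$ pairs, counted with multiplicity. Hence, $o(n^2)$ pairs are not light. The ordinary tests with $\nu_t<\log^{-2}n$ contain at most $Tn/\log^2n=o(n^2)$ light pairs. Finally, \eqref{eq:log2} and \eqref{eq:Tconv} give
\[
\sum_{\text{light }f}\chi(f)=\frac nd\sum_{t:\,\nu_t>0}-\nu_t\log\big(1-\ee^{-\nu_t}\big)\le\frac{nT\log^22}{d}\le(1-\epsilon)\,2b\log n\cdot\frac{n^2}{2}.
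\]
So at most $\frac{1-\epsilon}{1-\epsilon/2}\cdot\frac{n^2}{2}\le(1-\frac\epsilon2)\frac{n^2}2$ light pairs have $\chi(f)>(2-\epsilon)b\log n$.
\end{proof}

\medskip
\noindent\textbf{\underline{Step 2: Extracting Independence}}
\medskip

\noindent Let $\ell=2\lceil\log^{15}n\rceil$ and $p=\frac1{\ell-1}$. We generate each $M_i$ from its own independent uniformly random ordering of $[n]$, as follows:
\begin{enumerate}
\item In the first ordering, leave the first $u_0$ vertices unmatched, and match the next $2u_1$ vertices consecutively. Here $u_1\in[u_0^2,u_0^2+\ell)$ is chosen so that $\ell$ divides $n-u_0-2u_1$. In each other ordering, match the first $(n\bmod\ell)$ vertices consecutively.
\item Cut the rest of each ordering into consecutive \emph{groups} of $\ell$ vertices.
\item Place an independent uniformly random perfect matching on each group.
\end{enumerate}
This procedure is invariant under relabeling the vertices, so each $M_i$ has the required distribution.

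There are two types of \emph{candidates}: the $\binom{u_0}2$ pairs of unmatched vertices of $M_1$, and the $u_1$ edges of $M_1$ fixed in the first step. Each type has $\Theta(n^{2b})$ members.

A \emph{link} consists of a group together with a light pair inside it. The link is \emph{active} if the pair belongs to the matching placed on that group, which has probability $p$ given the orderings. A group is \emph{relevant} to a pair $f$ if one of its links lies in an ordinary test containing $f$. For a cheap pair $f$, let $U(f)$ be the union of the ordinary tests containing $f$, so that $|U(f)|\le\sqrt n\log^5n$.

Put $\eta=\log^{-4}n$. We call a candidate $f$ \emph{usable} if it is cheap and:
\begin{enumerate}
\item[(a)] every ordinary test $t\supseteq f$ contains at least $(1-\eta)\nu_t/p$ links disjoint from $f$;
\item[(b)] no group has three vertices in $U(f)$;
\item[(c)] no group is relevant both to $f$ and to another candidate.
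\end{enumerate}
Usability is determined by the orderings.

\begin{lemma}\label{lem:usable}
With probability $1-o(1)$, at least an $\frac\epsilon5$ fraction of the candidates of each type are usable.
\end{lemma}

\begin{proof}
Each candidate occupies two prescribed places in the first ordering, so it is a uniformly random pair. By Lemma \ref{lem:cheap}, it is cheap with probability at least $\frac\epsilon3$. For two candidates with disjoint places, these events have covariance $O(1/n)$. Each candidate shares a place with only an $O(1/u_0)$ fraction of the candidates of its type. By Chebyshev's inequality, at least an $\frac\epsilon4$ fraction of each type are cheap, with probability $1-o(1)$.

Now condition on the places of one candidate being occupied by a given cheap pair $f$. We show that each of (a)--(c) fails with probability $o(1)$. Markov's inequality then shows that only an $o(1)$ fraction of the candidates are cheap but not usable, which proves the lemma.

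\emph{Property (a).} Let $X_t$ be the number of links in $t$ that are disjoint from $f$. At most $2|t|$ pairs in $t$ meet $f$, so $t$ has $(1-n^{-\Omega(1)})\,n\nu_t/d$ light pairs disjoint from $f$. In any one ordering, all but $O(n^{2b})$ places belong to groups. A given pair disjoint from $f$ therefore lies inside a group with probability $(1\pm n^{-\Omega(1)})\frac{\ell-1}{n}$. Two distinct such pairs both do so with probability at most $(\frac{\ell-1}{n-5})^2$, as is seen by placing their vertices one at a time. Since the $d$ orderings are independent,
\[
\bE X_t=(1\pm n^{-\Omega(1)})\frac{\nu_t}{p}\ge\log^{13}n,\qquad
\mathrm{Var}\,X_t\le\bE X_t+n^{-\Omega(1)}(\bE X_t)^2 .
\]
Chebyshev's inequality gives $\bP(X_t<(1-\eta)\nu_t/p)=O(\log^{-5}n)$, and there are at most $\log^4n$ tests to consider.

\emph{Property (b).} The set $U(f)$ has at most $n^{3/2+o(1)}$ triples of vertices, and each lies in a common group with probability $O(\ell^2/n^2)$.

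\emph{Property (c).} Fix the places of a group $Q$ and of another candidate $f'$. For $Q$ to be relevant to $f$, two of its vertices must lie in $U(f)$, which has probability at most $n^{-1+o(1)}$. Condition further on the vertices of $Q$. Since links are light, the ordinary tests containing a link of $Q$ cover at most $\ell^2\sqrt n\log^5n=n^{1/2+o(1)}$ vertices. For $Q$ to be relevant to $f'$, both vertices of $f'$ must be among these. This has probability at most $n^{-1+o(1)}$ if $f'$ shares no place with $f$, and at most $n^{-1/2+o(1)}$ otherwise. There are at most $dn$ groups, $O(n^{2b})$ candidates $f'$ of the first kind, and $O(n^b)$ of the second. Hence, (c) fails with probability at most $n^{2b-1+o(1)}+n^{b-1/2+o(1)}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:masked}
With probability $1-o(1)$, at least $\log n$ candidates of each type are masked.
\end{lemma}

\begin{proof}
Condition on orderings satisfying Lemma \ref{lem:usable}. For a usable candidate $f$, let $\mathcal E_f$ be the event that every ordinary test containing $f$ contains an active link disjoint from $f$.

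By (b), the links inside $U(f)$ belong to distinct groups, so they are active independently. Harris's inequality and (a) then give
\begin{equation}
\bP(\mathcal E_f)\ge\prod_{\text{ordinary }t\supseteq f}\big(1-\ee^{-(1-\eta)\nu_t}\big)\ge(1-\eta)^{\log^4n}\,\ee^{-\chi(f)}\ge\tfrac13\,n^{-(2-\epsilon)b},
\end{equation}
where the middle step uses $1-\ee^{-(1-\eta)\nu}\ge(1-\eta)(1-\ee^{-\nu})$, a consequence of concavity.

The event $\mathcal E_f$ depends only on the matchings placed on the groups relevant to $f$. By (c), these events are mutually independent over the usable candidates. The expected number that occur within each type is $\Omega(n^{\epsilon b})$, so by the Chernoff bound at least $\log n$ do, with probability $1-o(1)$. Finally, on the event of Lemma \ref{lem:large}, every large test contains an edge other than $f$, and so $\mathcal E_f$ implies that $f$ is masked.
\end{proof}

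\medskip
\noindent\textbf{\underline{Putting it All Together}}
\medskip

\noindent The expected number of edges of $M_2\cup\dots\cup M_d$ joining two unmatched vertices of $M_1$ is $O(u_0^2/n)=o(1)$. We combine this with Lemma \ref{lem:masked} and condition on $\mathcal D$. With probability $1-o(1)$, there is a masked non-edge $f$ joining two unmatched vertices of $M_1$, and there are at least $\log n$ masked edges $e\in M_1$.

Let $\mathcal V$ be the set of matchings $M$ that have exactly $u_0$ unmatched vertices, share no edge with $M_2\cup\dots\cup M_d$, and for which $M\cup M_2\cup\dots\cup M_d$ produces the observed outcomes. For $e$ and $f$ as above, removing $e$ from $G$ changes no outcome, and every test containing $f$ is already positive. Therefore $(M_1\setminus\{e\})\cup\{f\}\in\mathcal V$. Different choices of $e$ give different matchings, so $|\mathcal V|\ge\log n$.

Given $\mathcal D$, the outcomes, and $M_2,\dots,M_d$, the matching $M_1$ is uniform on $\mathcal V$. Distinct members of $\mathcal V$ yield distinct graphs. Even a decoder that is told $M_2,\dots,M_d$ therefore satisfies
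\begin{equation}
\bP(\hat G=G\mid\mathcal D)\le\bE\Big[\frac1{|\mathcal V|}\;\Big|\;\mathcal D\Big]\le\frac1{\log n}+o(1),
\end{equation}
which proves the theorem. \qed

\section{Conclusion}

We have determined the leading constant in the number of randomized tests needed to learn matchings, Hamiltonian cycles, and bounded-degree graphs, for every number of rounds. One round attains the counting bound on $\cG(d,u)$ exactly when $\beta\le\frac{\log2}{2}$, and two rounds always do. In both cases, the counting bound is reached by first finding almost all edges without false positives.

We leave open the corresponding thresholds for regular graphs whose degree grows polynomially in $n$, and for noisy tests. It would also be useful to know whether a simpler design, such as independent random planes without blocks or coupling, admits an efficient decoder at the same rates.

\appendices

\section{Standard Inequalities}\label{app:tools}

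We use the following facts; the first three can be found in \cite{JLR}.
\begin{itemize}
\item (Chernoff) If $X$ is binomial with mean $\mu$ and $x>0$, then $\bP(X\ge\mu+x)\le\exp(-\frac{x^2}{2\mu+x})$ and $\bP(X\le\frac\mu2)\le\ee^{-\mu/8}$.
\item (McDiarmid) If $X$ is a function of independent variables, and changing the $i$-th variable changes $X$ by at most $a_i$, then $\bP(|X-\bE X|\ge x)\le2\exp(-\frac{x^2}{2\sum_ia_i^2})$.
\item (Harris) Increasing events $\mathcal E_1,\dots,\mathcal E_r$ in a family of independent Bernoulli variables satisfy $\bP(\bigcap_i\mathcal E_i)\ge\prod_i\bP(\mathcal E_i)$.
\item For every $\nu>0$,
\begin{equation}\label{eq:log2}
-\nu\log(1-\ee^{-\nu})\le\log^22 .
\end{equation}
\end{itemize}
To verify \eqref{eq:log2}, put $z=\ee^{-\nu}$ and $\psi(z)=\log z\,\log(1-z)$. The function $z(1-z)\psi'(z)=(1-z)\log(1-z)-z\log z$ is concave on $[0,\frac12]$ and vanishes at both ends. So $\psi$ increases on $(0,\frac12]$, and by symmetry its maximum is $\psi(\frac12)=\log^22$.

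\section{Proof of Lemma \ref{lem:count} (Counting Estimates)}\label{app:count}

Let $F$ be an $i$-regular graph with $1\le i<d$, and let $X$ be the number of edges that it shares with a uniformly random perfect matching. For fixed $r$, $F$ has $(1+o(1))(in/2)^r$ ordered $r$-tuples of disjoint edges. Each lies in the matching with probability $\prod_{j=1}^r(n-2j+1)^{-1}$. The $r$-th factorial moment of $X$ thus tends to $(i/2)^r$, so $\bP(X=0)\to\ee^{-i/2}$, uniformly in $F$. Adding the matchings one at a time shows that they are pairwise edge-disjoint with probability $\ee^{-d(d-1)/4}+o(1)$.

There are $(n-1)!!=2^{(1/2+o(1))n\log_2n}$ perfect matchings, and each $d$-regular graph is the union of at most $d^k$ ordered $d$-tuples of disjoint ones. Hence, $|\cG(d,u)|\ge|\cG(d,0)|\ge2^{(1+o(1))k\log_2n}$. In the other direction, the number of graphs with at most $k$ edges is at most $(\ee n^2/k)^k=2^{(1+o(1))k\log_2n}$. \qed

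\section{Proof of Lemma \ref{lem:frames} (Existence of Balanced Frames)}\label{app:frames}

Here $K$, $J$, and $\delta$ are fixed, and $L\to\infty$. Choose the values $\pi(A)$ independently and uniformly from $\{0,\dots,J-1\}$. The number of sets with position less than $W$ is binomial with mean $\frac WJ\binom L2$, so (ii) holds with probability $1-o(1)$.

For (i), fix $A$ and $j$, and condition on $\pi(A)$. There are $2\frac{(L-2)!}{(L-K)!}$ injections $\phi$ with $\phi(\sigma_j)=A$. Each is a frame exactly when $W-1$ other values of $\pi$ take prescribed values. The number $X$ of frames among them therefore has mean
\[
\rho=2\,\frac{(L-2)!}{(L-K)!}\,J^{1-W}=\Theta(L^{K-2}).
\]
Changing $\pi(A')$ for some $A'\ne A$ affects only the injections whose image contains $A\cup A'$. There are $O(L^{K-3})$ of these for each of the $O(L)$ sets $A'$ that meet $A$, and $O(L^{K-4})$ for each of the $O(L^2)$ sets that do not. The squared differences sum to $O(L^{2K-5})$, so McDiarmid's inequality gives $\bP(|X-\rho|>\delta\rho)\le\ee^{-\Omega(L)}$. A union bound over the $O(L^2)$ choices of $(A,j)$ shows that a suitable $\pi$ exists for all large $L$. \qed

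\end{document}
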